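\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{\textbf{Delegated Contracting without Private Values}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An informed delegate chooses, from a set fixed by a principal, the menu that downstream agents will face. We characterize what can be implemented in this way when values are interdependent and types are correlated. A deterministic rule is implementable exactly when it satisfies the delegate's Bayesian constraints and the agents' constraints hold conditional on the schedule of outcomes the rule assigns to the delegate. This contains the three characterizations of Thereze and Vaidya (2025). In finite environments, a random rule is implementable exactly when it passes a sequence of linear tests, the $n$th of which lets the agents see $n$ sample runs of a centralized mechanism. The worst-case error of the $n$th test is of exact order $\sqrt{H/n}$, where $H$ is the entropy of the delegate's type. Deciding exact implementability is NP-hard, even with two delegate types. As an application, we determine when a partnership with linearly interdependent values can be dissolved efficiently by delegation.
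\end{abstract}

\section{Introduction}

Intermediaries often know things that matter to the people they contract with. A dealer knows the quality of the product, a procurement office knows how hard the job is, and an auction house knows how strong the competition will be. The terms such an intermediary proposes are therefore informative. A principal who regulates those terms also regulates what the other side learns.

\citet{TV} study a principal who can only limit the menus that a delegate offers to an agent. Their main theorem says that she can implement a rule if and only if it meets Bayesian constraints for the delegate and ex-post constraints for the agent. The theorem assumes private values. It extends to an agent who already has the delegate's payoff-relevant information, and to several agents who can learn nothing about one another from the delegate. In all three cases, beliefs about the delegate have no effect on what the agents want to do. This paper treats the case in which they do.

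Theorem~\ref{th:main} allows arbitrary interdependence, an arbitrary prior, and any number of agents. A rule assigns to each delegate type a \emph{schedule}, that is, a map from the agents' types to outcomes. Any implementation must reveal this schedule, and it never helps to reveal more. The agents' constraints must therefore hold conditional on the schedule.

Once beliefs matter, the delegate can also randomize over menus to reveal part of what he knows. This is useful when the target rule is random, or is left unspecified at impossible type profiles. Theorem~\ref{th:tests} covers all such rules in finite environments. It shows that delegation is equivalent to centralized design subject to arbitrarily many public sample runs, and it determines, up to a constant factor, the error from stopping at $n$ samples. Theorem~\ref{th:cont} extends the equivalence to continuous environments. One might hope instead for a short list of constraints, as in the deterministic case. Theorem~\ref{th:hard} shows that no efficiently checkable list exists unless $\mathrm{P}=\mathrm{NP}$.

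\paragraph{Application.}
\citet{TV} find that no partnership with independent private values can be dissolved efficiently by delegation. We let each partner's value depend linearly on the other's signal and obtain an exact threshold. The impossibility persists under positive interdependence. If both partners own a share, it disappears when interdependence is sufficiently negative.

\paragraph{Related Literature.}
The model is that of \citet{TV}, whose Theorems 1--3 are the results we generalize. Menus are transparent mechanisms in the sense of \citet{Zheng}, so the inscrutability principle of \citet{Myerson} is unavailable.

The idea that incentives should survive the information a mechanism releases goes back to \citet{GL}; see \citet{HPZ} for a recent dynamic version. The closest formulation is the calibrated mechanism design of \citet{DS}. There, a mechanism depends on a state and must remain incentive compatible after each agent learns his interim allocation rule, as he would from repeated use. With one agent, they show that this amounts to disclosure followed by a state-independent mechanism. The single-agent case of our condition \eqref{eq:SIC} is their calibration constraint, with the delegate's type as the state. Here the state belongs to a strategic player, and with several agents a public menu reveals the entire schedule. To our knowledge the linear tests, their sharp error bound, and the hardness results are new in either setting.

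Theorem~\ref{th:tests} adapts the symmetric-extension method of \citet{DPS}, which rests on de Finetti's theorem; \citet{BBFS} apply that method to constrained bilinear programs. The entropy argument behind our upper bound is taken from \citet{RT} and \citet{BH}. The first reduction in Theorem~\ref{th:hard} uses the idea of \citet{Matsui} that one product of linear forms can force many variables to be binary. The second is a coloring reduction, as in the work of \citet{DX} on public persuasion.

\section{A model of delegation with signaling}

Player 1 is the \emph{delegate} and players $i=2,\dots,N+1$ are \emph{agents}. The type profile $\theta=(\theta_1,\theta_A)\in\Theta=\Theta_1\times\Theta_A$ has prior $\mu$. For an agent $i$, the vector $\theta_{-i}$ lists the types of the other agents. The outcome space $X$ contains a default $o$. Player $i$'s payoff $u_i(x,\theta)$ is bounded and may depend on all types. We normalize $u_i(o,\theta)=0$.

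As in the multi-agent model of \citet{TV}, a \emph{menu} $c$ gives each agent a set of actions and assigns an outcome, or a lottery over outcomes, to each action profile. With one agent, it is a named list of contracts. The principal first chooses a set $\C$ of menus, the \emph{contracting rights}. The delegate then learns his type and publicly selects a menu. Finally, the agents learn their types and act simultaneously. Any player can opt out, which yields $o$. We treat opting out by the delegate as a menu that always yields $o$.\footnote{Type, action and outcome spaces are standard Borel, and $\C$ is an analytic subset of a Polish space. Payoffs, rules, outcome maps and strategies are Borel. Beliefs are universally measurable. We fix Borel versions of $\mu(d\theta_A|\theta_1)$ and $\mu(d\theta_{-i}|\theta_1,\theta_i)$.}

The solution concept is perfect Bayesian equilibrium. The delegate's strategy is $\sigma(\cdot|\theta_1)\in\Delta\C$. Agent $i$'s belief $\beta_i(\cdot|c,\theta_i)$ is a version of the conditional distribution of $\theta_1$ given $(c,\theta_i)$. Given $\theta_1$, he assesses the other agents by $\mu(\cdot|\theta_1,\theta_i)$. Every type optimizes, and the agents do so after every menu. We write $g_c:\Theta_A\to\Delta X$ for the outcome of their play after menu $c$.

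\subsection{Delegated Implementation}

A \emph{schedule} is a map $\phi:\Theta_A\to X$. A rule $Y:\Theta\to X$ assigns to type $\theta_1$ the schedule $Y_{\theta_1}=Y(\theta_1,\cdot)$. The rule is \emph{implementable through delegation} if some contracting rights admit an equilibrium in which every type $\theta_1$ almost surely selects a menu with $g_c=Y_{\theta_1}$.\footnote{The exceptional set of menus does not depend on $\theta_A$. This is how the definition is used in the proofs of \citet{TV}, and it is automatic if $\Theta_A$ is countable. They prescribe outcomes only on the support of $\mu$, which is the same requirement when the support is $\Theta$. Section~\ref{sec:random} treats the other case.}

The delegate's payoff from a schedule is
\[
W(\phi,\theta_1)=\int u_1(\phi(\theta_A),\theta)\,\mu(d\theta_A|\theta_1).
\]
Let $U(\theta_1)=W(Y_{\theta_1},\theta_1)$. The rule is Bayesian incentive compatible (BIC) and interim individually rational (IIR) for the delegate if $U(\theta_1)\ge\max\{W(Y_{\theta_1'},\theta_1),0\}$ for all $\theta_1,\theta_1'$.

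A deviation for agent $i$ is some $\hat\theta_i\in\Theta_i\cup\{o\}$, where $o$ stands for opting out and $\phi(o,\theta_{-i}):=o$. The advantage of truth-telling over this deviation is
\[
G_i(\phi,\theta_1;\theta_i,\hat\theta_i)=\int\big[u_i(\phi(\theta_i,\theta_{-i}),\theta)-u_i(\phi(\hat\theta_i,\theta_{-i}),\theta)\big]\,\mu(d\theta_{-i}|\theta_1,\theta_i).
\]
Both $W$ and $G_i$ extend linearly to random schedules. In this notation, the dominant-strategy and ex-post participation constraints of \citet{TV} read
\begin{equation}\label{eq:EP}
G_i(Y_{\theta_1},\theta_1;\theta_i,\hat\theta_i)\ge0\quad\text{for all }\hat\theta_i.
\end{equation}

To condition on the schedule, we need it to be a random variable. An \emph{index} for $Y$ is a Borel map $S$ from $\Theta_1$ to a Polish space such that $S(\theta_1)=S(\theta_1')$ if and only if $Y_{\theta_1}=Y_{\theta_1'}$. An index exists if $\Theta_1$ is countable or all schedules are distinct. It also exists if the schedules are distinguished by their values at countably many points, for instance when $\Theta_A$ is countable or the schedules are continuous or right-continuous. Write $Y_s$ for the schedule with index $s$.

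\begin{theorem}\label{th:main}
For any payoffs, any prior and any number of agents, a rule $Y$ with index $S$ is implementable through delegation if and only if:
\begin{enumerate}[label=(\roman*)]
\item it is BIC and IIR for the delegate, and
\item for each agent $i$, some version $\pi_i$ of the conditional distribution of $\theta_1$ given $(S(\theta_1),\theta_i)$ satisfies
\begin{equation}\label{eq:SIC}
\int G_i(Y_s,\theta_1;\theta_i,\hat\theta_i)\,\pi_i(d\theta_1|s,\theta_i)\ge0\quad\text{for all }s\in S(\Theta_1),\ \theta_i,\ \hat\theta_i.
\end{equation}
\end{enumerate}
In that case, pure strategies and one deterministic menu per schedule suffice.
\end{theorem}

The agents know how each menu will be played, so they can infer the schedule from the menu. Several menus may produce the same schedule while inducing different beliefs. Since the agents' constraints are linear in beliefs, these menus can be merged without harm. With finitely many types and full support, \eqref{eq:SIC} is the explicit system
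\begin{equation}\label{eq:finite}
\sum_{\theta_1:\,Y_{\theta_1}=\phi}\mu(\theta_1|\theta_i)\,G_i(\phi,\theta_1;\theta_i,\hat\theta_i)\ge0,
\end{equation}
where $\phi$ ranges over the schedules of $Y$. The ex-post constraints are simply averaged over the delegate types that share a schedule.

\begin{corollary}\label{cor}
\begin{enumerate}[label=(\alph*)]
\item If no $G_i$ depends on its argument $\theta_1$, then any rule $Y$ is implementable if and only if (i) holds and \eqref{eq:EP} holds everywhere.
\item If all schedules of $Y$ are distinct, then (ii) implies that \eqref{eq:EP} holds for almost every $(\theta_1,\theta_i)$. Conversely, (ii) holds if \eqref{eq:EP} holds everywhere.
\end{enumerate}
\end{corollary}

Part (a) gives Theorems 1--3 of \citet{TV}. Its hypothesis holds for one agent under private values, and under nested information, where his payoff can be written as a function of $(x,\theta_2)$. It also holds for several agents with private values when $\theta_1$ and $\theta_{-i}$ are independent given $\theta_i$. Part (b) shows that, up to null sets, their constraints remain correct in every environment for rules that separate the delegate's types.

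\subsection{Random and Partially Specified Rules}\label{sec:random}

Under private values, a random rule can be treated as a deterministic rule whose contracts are lotteries. In general it cannot.

\paragraph{Example.}
An uninformed agent is hired for a job whose cost $\theta_1\in\{0,1\}$ is uniform and known to an indifferent delegate. A contract is a wage $x\in\{0,1\}$, worth $x-\theta_1$ to the agent. Consider the rule that always hires and sets $x=\theta_1$ with probability $\alpha$. A centralized mechanism achieves every $\alpha$, while \eqref{eq:EP} requires $\alpha=1$. If each delegate type must offer exactly his prescribed lottery, Theorem~\ref{th:main} gives $\alpha\in\{\frac12,1\}$.

Now let the delegate mix. At a menu inducing posterior $p$ on $\theta_1=1$, the expected wage must be at least $p$. Both quantities average to $\frac12$, so they are equal and $\alpha=2\E[p^2]$. Hence $\alpha\ge\frac12$. The posteriors $p=\frac12\pm t$ attain every $\alpha\in[\frac12,1]$. \done

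\medskip
For the rest of this subsection, $\Theta$ and $X$ are finite and each individual type has positive probability. A \emph{random rule} is a map $Y:P\to\Delta X$, where $P\subseteq\Theta$ is any set containing the support of $\mu$. It is implementable if some equilibrium has $\int g_c(\theta_A)\,\sigma(dc|\theta_1)=Y(\theta)$ for all $\theta\in P$. As before, $U$ is the delegate's interim payoff under $Y$.

An \emph{$n$-sample mechanism} is a centralized mechanism of the following kind. After a private report from the delegate, it draws an exchangeable list of schedules $(\phi_0,\dots,\phi_n)$. It displays $h=(\phi_1,\dots,\phi_n)$ to the agents, collects their reports, and executes $\phi_0$. We say that $Y$ \emph{passes test $n$} if some such mechanism has $\phi_0(\theta_A)\sim Y(\theta)$ after report $\theta_1$, for all $\theta\in P$, and satisfies the following on every conditioning event of positive probability:
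\begin{enumerate}[label=(T\arabic*)]
\item $U(\theta_1)\ge\max\{\E[W(\phi_0,\theta_1)\mid\text{report }\theta_1',h],\,0\}$ for all $\theta_1,\theta_1'$.
\item $\E[G_i(\phi_0,\theta_1;\theta_i,\hat\theta_i)\mid\theta_i,h]\ge0$ for all $i,\theta_i,\hat\theta_i$.
\item For each $i$ and $\theta_i$, a conjecture $\tau_{i,\theta_i}\in\Theta_1$ can be drawn, from a distribution that depends symmetrically on $(\phi_0,\dots,\phi_n)$, so that $\E[G_i(\phi_0,\tau_{i,\theta_i};\theta_i,\hat\theta_i)\mid h]\ge0$ for all $\hat\theta_i$.
\end{enumerate}
In (T2) and (T3) the delegate reports truthfully. Condition (T3) supplies off-path beliefs and is omitted when $\mu$ has full support. In that case test 0 is ordinary Bayesian implementability. For a given $Y$, each test is a finite system of linear inequalities in joint probabilities.

To measure the accuracy of a test, call $Y$ \emph{$\varepsilon$-implementable} if there are contracting rights and strategies for which each of the following is at most $\varepsilon$:
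\begin{itemize}[nosep]
\item the total variation distance between the induced law of $(\theta,x)$ and its law under $Y$;
\item the delegate's largest ex-ante gain from deviating;
\item the expectation over menus $c$ of the largest gain, conditional on $c$, that any one agent can obtain by deviating.
\end{itemize}
Let $H\le\ln|\Theta_1|$ be the entropy of $\theta_1$.

\begin{theorem}\label{th:tests}
\begin{enumerate}[label=(\alph*)]
\item In any finite environment, a random rule is implementable through delegation if and only if it passes test $n$ for every $n$.
\item If payoffs lie in $[-1,1]$, a rule that passes test $n$ is $\varepsilon$-implementable with $\varepsilon=\sqrt{8H/(n+1)}$.
\item For all integers $1\le m\le n+1$, there is an environment with payoffs in $[-1,1]$ and $H=m\ln2$ in which some rule passes test $n$ but is not $\varepsilon$-implementable for any $\varepsilon<\frac16\sqrt{m/(n+1)}$.
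\end{enumerate}
\end{theorem}

A public menu can be simulated any number of times without revealing anything new, so implementable rules pass all tests. Conversely, the samples together carry at most $H$ units of information about the delegate. After some number of samples, the executed schedule is therefore almost independent of his type, and the samples seen so far can serve as the name of a menu. The bound does not depend on the number of outcomes, agents or agent types.

System \eqref{eq:finite} can be checked in time polynomial in the size of the tables for $\mu$, $u$ and $Y$. No comparable criterion should be expected for random or partially specified rules.

\begin{theorem}\label{th:hard}
With one agent and an indifferent delegate, deciding whether a rule is implementable through delegation is NP-hard in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the rule is random, the delegate has two types, and the prior is uniform on $\Theta$;
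\item the rule is deterministic and specified on the support of the prior, and there are two outcomes.
\end{enumerate}
\end{theorem}

\subsection{Discussion of Assumptions}

\paragraph{Named Menus.}
In the single-agent model of \citet{TV}, a menu is formally a bare subset of $X$. Their sufficiency proof implicitly names menus by the delegate's type, and names are needed when there are ties. For example, let $X=\{x,o\}$, let the agent have two types, and let both players be indifferent among all outcomes. A rule that assigns the four possible schedules to four delegate types satisfies every incentive constraint, yet $X$ has only three nonempty subsets.

Names can be encoded in the sets themselves if there are distinct contracts $x_s$, outside the range of $Y$, that the agent never prefers to $o$. It suffices to offer $Y_s(\Theta_2)\cup\{x_s\}$. Prohibitively priced contracts serve this purpose.

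\paragraph{Finite Environments.}
Theorem~\ref{th:main} holds on general type spaces. For random rules, the equivalence in Theorem~\ref{th:tests}(a) extends, up to null sets, to compact spaces with continuous payoffs and a continuous density (Appendix~\ref{sec:ext}). We do not characterize random rules on infinite type spaces with singular priors.

\section{Application: Dissolving a Partnership}

The delegate and one agent own shares $r_1+r_2=1$ of an asset that must remain with one of them. Their signals are independent, with positive densities on $[0,1]$. The agent's signal has distribution $F$ and mean $\bar\theta$. Partner $i$ values the asset at $v_i=\theta_i+\gamma\theta_j$, where $j\ne i$ and $\gamma\in(-1,1)$. \citet{CGK} study centralized dissolution under private values, and \citet{FKM} show that negative interdependence makes it easier.

An outcome consists of the agent's final share $q\in[0,1]$ and his payment $t\in[-\bar t,\bar t]$ to the delegate, where $\bar t\ge3$ is arbitrary. Payoffs net of the status quo are
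\[
u_1=t-(q-r_2)v_1,\qquad u_2=(q-r_2)v_2-t.
\]
A rule is efficient if $q=1$ when $\theta_2>\theta_1$ and $q=0$ when $\theta_2<\theta_1$. Define
\[
D(z)=\E\big[r_2(z-\theta_2)^++r_1(\theta_2-z)^+\big].
\]

\begin{proposition}\label{prop}
An efficient rule is implementable through delegation if and only if
\[
(1+\gamma)\max\{r_1\bar\theta,\ r_2(1-\bar\theta)\}\le D\big(F^{-1}(r_1)\big).
\]
\end{proposition}

The condition says that $(1+\gamma)\max D\le\min D$ on $[0,1]$. It fails for every $\gamma\ge0$, and the case $\gamma=0$ is the impossibility result of \citet{TV}. If both shares are positive, it holds exactly when $\gamma$ is at most a threshold in $(-1,0)$. With equal shares and uniform signals, the threshold is $-\frac12$.

The implementing menus are buy-sell clauses with a fee. The delegate names a price, and the agent buys or sells at that price. The delegate also pays the agent a fee that depends on the price named. Incentive compatibility determines this fee up to a constant, and the agent's participation forces it to be nonnegative. The delegate can afford it only if the agent tends to sell when the asset is worth more to the delegate, which requires $\gamma<0$.

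\section{Conclusion}

Delegation costs the principal the ability to hide the schedule. When the delegate's information is irrelevant to the agents, this leads to dominant-strategy constraints. Otherwise, the principal can relax the agents' constraints by assigning a common schedule to several types, or by letting the delegate randomize. Two questions remain open: which structured environments admit explicit constraints for random rules, and what changes when the principal can restrict only individual contracts.

\appendix
\section{Proofs}

\subsection*{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor}}

We use three standard facts \citep[Theorems 21.10, 14.7 and 18.1]{Kechris}. Analytic sets are universally measurable. By Lusin separation, a function with an analytic graph is Borel on its domain. A Borel map between Polish spaces has a universally measurable right inverse on its range.

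\subsubsection*{Only if $\Rightarrow$}
Fix an equilibrium implementing $Y$. Type $\theta_1$ earns $U(\theta_1)$. He would earn $W(Y_{\theta_1'},\theta_1)$ by imitating $\theta_1'$, and zero by opting out. This gives (i).

We next show that the menu reveals the index. Let $R=\{(\theta_1,c):g_c=Y_{\theta_1}\}$. Its complement is the projection of $\{(\theta_1,c,\theta_A):g_c(\theta_A)\ne\delta_{Y(\theta)}\}$, hence analytic. So $R$ is universally measurable and has probability one. By inner regularity it contains a $\sigma$-compact set $R_0$ of probability one. On the projection $\C_0$ of $R_0$ to $\C$, set $T(c)=S(\theta_1)$ for any $(\theta_1,c)\in R_0$. This is well defined because $S$ is an index, and $T$ is Borel because its graph is analytic. Thus $S(\theta_1)=T(c)$ almost surely, and $g_c=Y_{T(c)}$ on $\C_0$.

Fix an agent $i$, and let $\rho(\cdot|s,\theta_i)$ be the conditional distribution of $c$ given $(S(\theta_1),\theta_i)$. Outside a Borel null set of pairs $(s,\theta_i)$, it is concentrated on $T^{-1}(s)$. On that null set, redefine it as $\sigma(\cdot|\iota(s))$, where $\iota$ is a universally measurable right inverse of $S$. Now, for \emph{every} $(s,\theta_i)$, we have $g_c=Y_s$ for $\rho(\cdot|s,\theta_i)$-almost every $c$. Define
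\[
\pi_i(\cdot|s,\theta_i)=\int\beta_i(\cdot|c,\theta_i)\,\rho(dc|s,\theta_i).
\]
The pair $(S(\theta_1),\theta_i)$ is almost surely a function of $(c,\theta_i)$. By iterated expectations, $\pi_i$ is therefore a version of the conditional distribution in (ii).

After any menu with $g_c=Y_s$, type $\theta_i$ can imitate another type or opt out. Sequential rationality gives
\begin{equation}\label{eq:menuIC}
\int G_i(Y_s,\theta_1;\theta_i,\hat\theta_i)\,\beta_i(d\theta_1|c,\theta_i)\ge0.
\end{equation}
Integrating against $\rho(dc|s,\theta_i)$ yields \eqref{eq:SIC}.

\subsubsection*{If $\Leftarrow$}
Permit one menu for each $s$ in the analytic set $S(\Theta_1)$. Menu $s$ asks the agents for their types and selects $Y_s(\theta_A)$. This outcome map has an analytic graph, so it is Borel. Let the delegate choose $S(\theta_1)$, let the agents report truthfully, and give agent $i$ the belief $\pi_i$. These beliefs satisfy Bayes' rule. The agents optimize by (ii), and the delegate optimizes by (i). The outcome is $Y$.

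\subsubsection*{The corollary}
In (a), the belief in \eqref{eq:menuIC} is irrelevant, so any menu with $g_c=Y_{\theta_1}$ gives \eqref{eq:EP}. For the converse, use the construction above with menus named by $\theta_1$. Neither direction needs an index. In (b), take $S$ to be the identity. Then $\delta_s$ is a version of $\pi_i(\cdot|s,\theta_i)$, and every version equals it almost surely. \done

\subsection*{Proof of Theorem~\ref{th:tests}}

\subsubsection*{Part (a), only if $\Rightarrow$}
Fix an implementing equilibrium. After report $\theta_1$, draw $c\sim\sigma(\cdot|\theta_1)$. Then draw $\phi_k(\theta_A)\sim g_c(\theta_A)$, independently across $k$ and $\theta_A$. The list is exchangeable and induces $Y$ on $P$. Given $c$, the variables $\theta$, $\phi_0$ and $h$ are independent.

In equilibrium $U(\theta_1)\ge\max\{W(g_c,\theta_1),0\}$ for all $c$, and averaging over $c$ gives (T1). Likewise,
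\[
\E[G_i(\phi_0,\theta_1;\theta_i,\hat\theta_i)\mid c,\theta_i,h]=\int G_i(g_c,\theta_1;\theta_i,\hat\theta_i)\,\beta_i(d\theta_1|c,\theta_i)\ge0,
\]
and averaging gives (T2). For (T3), draw $\tau_{i,\theta_i}\sim\beta_i(\cdot|c,\theta_i)$, independently of the list given $c$. Its conditional law given the list is symmetric, and the same calculation applies.

\subsubsection*{Part (a), if $\Leftarrow$}
For each $n\ge1$, take a mechanism that passes test $n$. Let $\tau$ collect the conjectures, if any, drawn independently of each other and of $\theta$ given the list. Let $\Gamma$ be the simplex of lotteries over schedules. Let $g,\bar h\in\Gamma$ be the empirical distributions of the whole list and of $h$. Then $\|g-\bar h\|_1\le2/(n+1)$. By exchangeability, $\phi_0$ has law $g$ given $(\theta_1,\tau,g)$. Along a subsequence, the law of $(\theta_1,\tau,g)$ converges weakly to some $\nu$.

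Suppose a function $L$, extended linearly in its first argument, satisfies $\E[L(\phi_0,\theta_1,\tau)\mid h]\ge0$ for all $n$. For any continuous $\psi\ge0$ on $\Gamma$, uniform continuity gives
\[
0\le\E[\psi(\bar h)L(\phi_0,\theta_1,\tau)]=\E[\psi(g)L(g,\theta_1,\tau)]+o(1).
\]
Taking limits, and using that $\psi$ is arbitrary, we obtain
\begin{equation}\label{eq:limit}
\E_\nu[L(g,\theta_1,\tau)\mid g]\ge0\quad\text{almost surely.}
\end{equation}
By (T1)--(T3), this applies to each of the finitely many functions
\[
U(\theta_1')-W(\phi,\theta_1'),\qquad\mu(\theta_i|\theta_1)\,G_i(\phi,\theta_1;\theta_i,\hat\theta_i),\qquad G_i(\phi,\tau_{i,\theta_i};\theta_i,\hat\theta_i),
\]
in which $\theta_1',i,\theta_i,\hat\theta_i$ are fixed. Let $\C\subseteq\Gamma$ be a Borel set of probability one on which all the resulting inequalities hold.

Menu $g\in\C$ collects reports and executes a schedule drawn from $g$. Let the agents report truthfully, and let the delegate draw his menu from $\nu(\cdot|\theta_1)$. The mean of $g$ given $\theta_1$ induces $Y$ on $P$ for every $n$, and hence in the limit. So the outcome is $Y$ and the delegate earns $U(\theta_1)\ge0$. By the first family of inequalities, no menu gives him more.

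After menu $g$, let type $\theta_i$ hold beliefs proportional to $\mu(\theta_i|\theta_1)\nu(\theta_1|g)$, as Bayes' rule requires. The second family then makes truth-telling optimal. If these weights all vanish, which cannot happen under full support, let his belief be the law of $\tau_{i,\theta_i}$ given $g$. The third family makes truth-telling optimal in that case.

\subsubsection*{Part (b)}
Let $h_k=(\phi_1,\dots,\phi_k)$, and let $I$ denote mutual information. By exchangeability and the chain rule,
\[
\sum_{k=0}^nI(\theta_1;\phi_0\mid h_k)=I(\theta_1;\phi_0,\dots,\phi_n)\le H.
\]
Fix $k$ whose term is at most $H/(n+1)$. Create a menu for each value $c$ of $h_k$ with positive probability. This menu collects reports and executes a schedule drawn from the law of $\phi_0$ given $h_k=c$. The delegate draws $c$ from the law of $h_k$ given $\theta_1$, and the agents report truthfully.

Let $\Delta(c)$ be the total variation distance between the law of $(\theta_1,\phi_0)$ given $h_k=c$ and the product of its marginals. By the inequalities of Pinsker and Jensen,
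\[
\E[\Delta(c)]\le\sqrt{H/(2(n+1))}=\varepsilon/4.
\]
In both the mechanism and the delegation game, $\theta_A$ is drawn from $\mu(\cdot|\theta_1)$. Hence their laws of $(\theta,\phi_0)$ given $c$ are also at distance $\Delta(c)$, and their laws of $(\theta,x)$ are within $\varepsilon/4$.

The delegate's ex-ante payoff is thus at least $\E[U]-\varepsilon/2$. By (T1), no choice gives type $\theta_1$ more than $U(\theta_1)$, so his gain from deviating is at most $\varepsilon/2$. An agent's gain from a type-dependent deviation after $c$ is the expectation of a function of $(\theta,\phi_0)$ with values in $[-2,2]$. In the mechanism it is nonpositive by (T2), since $h_k$ is a function of $h$. In the delegation game it is therefore at most $4\Delta(c)$, for every agent and every deviation.

\subsubsection*{Part (c)}
The delegate is indifferent and has type $\theta_1\in\{-1,1\}^m$. The nondefault outcomes are pairs $(j,\xi)\in\{1,\dots,m\}\times\{-1,1\}$. For each $a\in\{-1,1\}^m$ there is an uninformed agent with payoff $a_j\xi$. A schedule is now just an outcome.

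Draw $\phi_k=(j_k,\xi_k)$ independently and uniformly for $k=0,\dots,n$. Let $Z_j=\sum_k\xi_k\mathbf 1[j_k=j]$, and let $\theta_{1j}$ be the sign of $Z_j$, with ties broken by independent fair coins. By symmetry, $\theta_1$ is uniform. The law of the list given $\theta_1$ defines an $n$-sample mechanism. Let $Y$ be the rule it induces. Since $\phi_0$ is uniform given $h$, every agent expects zero after every display, so $Y$ passes test $n$.

Put $v=(n+1)/m\ge1$. Then $\E Z_j^2=v$ and $\E Z_j^4\le v+3v^2\le4v^2$. H\"older's inequality gives $\E|Z_j|\ge(\E Z_j^2)^{3/2}/(\E Z_j^4)^{1/2}\ge\sqrt v/2$. Let $J(\theta_1,(j,\xi))=\theta_{1j}\xi$ and $J(\theta_1,o)=0$. Under $Y$,
\[
\E[J]=\frac1{n+1}\sum_j\E|Z_j|\ge\frac1{2\sqrt v}.
\]

Now take any $\varepsilon$-implementation, and let $q_c(j)=g_c(\{(j,1)\})-g_c(\{(j,-1)\})$. After $c$, an agent whose signs are opposite to those of $q_c$ gains $\|q_c\|_1$ by opting out. Hence $\E\|q_c\|_1\le\varepsilon$. Given $c$, the outcome is independent of $\theta_1$, so the induced expectation of $J$ is at most $\E\|q_c\|_1\le\varepsilon$. It is also within $2\varepsilon$ of the expectation under $Y$. Therefore $3\varepsilon\ge1/(2\sqrt v)$. \done

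\subsection*{Proof of Theorem~\ref{th:hard}}

We reduce from \textsc{Partition} and from graph 3-colorability, both of which are NP-complete \citep{GJ}.

\subsubsection*{Part (a)}
Given positive integers $a_1,\dots,a_m$, \textsc{Partition} asks for $z\in\{0,1\}^m$ with $\sum_ja_j(2z_j-1)=0$.

\paragraph{Step 1: An algebraic encoding.}
Let $w_j=8^{-j}$ and $\omega=\frac12\sum_{j=1}^mw_j$. For nonnegative variables $z_0,z_1,\dots,z_m,y_1,\dots,y_m$, put
\[
\Lambda_j=\sum_{k=j+1}^mw_kz_k,\qquad Q=\sum_{j=1}^m(w_j^2z_j+2w_jy_j).
\]
The \emph{core forms} are the following expressions, which are linear in these variables and affine in a real parameter $r$:
\begin{gather*}
z_0-z_j,\qquad y_j-\Lambda_j+\tfrac{w_j}7(z_0-z_j)\qquad(j=1,\dots,m),\\
\pm\sum_{j=1}^ma_j(2z_j-z_0),\qquad\Lambda_0-(r+\omega)z_0,\qquad(r+\omega)\Lambda_0-Q.
\end{gather*}

Suppose that $z_0=1$ and all core forms are nonnegative. Then $z_j\in[0,1]$ and $0\le\Lambda_j\le w_j/7$. Let $d_j=\min\{z_j,1-z_j\}$. From $y_j\ge0$ we get $z_j\Lambda_j-y_j\le z_jw_j/7$. From the second form we get $z_j\Lambda_j-y_j\le(1-z_j)w_j/7$. Hence
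\[
Q-\Lambda_0^2=\sum_{j=1}^m\big[w_j^2z_j(1-z_j)-2w_j(z_j\Lambda_j-y_j)\big]\ge\Big(\frac12-\frac27\Big)\sum_{j=1}^mw_j^2d_j.
\]
The last two forms give $Q\le(r+\omega)\Lambda_0\le\Lambda_0^2$. So every $d_j$ is zero, and $z$ solves \textsc{Partition}.

Conversely, a solution $z$ makes all core forms nonnegative with $z_0=1$, $y_j=z_j\Lambda_j$ and $r=\Lambda_0-\omega$. Here $|r|\le\omega<\frac12$. The complementary solution, with entries $1-z_j$, has parameter $-r$.

\paragraph{Step 2: The environment.}
Let $\Theta_1=\{-1,1\}$. There are $2m+3$ nondefault outcomes, and we denote their probabilities under a lottery $g$ by $(z_0,\dots,z_m,y_1,\dots,y_m,b_{-1},b_1)$. Let $K$ be the largest absolute coefficient of a core form at $r=\pm1$. The agent has one type for each form $\ell(g,r)$ in the following list:
\begin{enumerate}[label=(\Alph*),nosep]
\item each core form plus $K(b_{-1}+b_1)$;
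\item $(\frac12+r)z_0$, \ $(\frac12-r)z_0$, \ and $-(1+r)b_{-1}-(1-r)b_1$;
\item each of the $2m+3$ coordinates of $g$.
\end{enumerate}
Type $\ell$ has payoff $\ell(\delta_x,\theta_1)$ from outcome $x$. His payoff from $g$ is thus $\ell(g,r)$ when $\theta_1$ has posterior mean $r$. The prior is uniform.

The rule $Y$ ignores the agent's type. It puts probability $\eta=1/(4m+2)$ on each of the first $2m+1$ outcomes and sets $b_{\theta_1}=\frac12$. All data have polynomial size.

\paragraph{Step 3: An implementation yields a solution.}
After every menu, the type in (C) who cares about outcome $x$ obtains $x$ with at least as high a probability as any other type. These probabilities have the same average over menus, because $Y$ ignores the agent's type. Hence, after almost every menu $c$, all types obtain the same lottery $g_c$.

Participation then gives $\ell(g_c,r_c)\ge0$ for all $\ell$, where $r_c=\E[\theta_1|c]$. With positive probability, $g_c$ has $z_0>0$. At such a menu, (B) forces $|r_c|\le\frac12$ and then $b_{-1}=b_1=0$. By (A), the core forms are nonnegative. After dividing by $z_0$, Step 1 gives a solution.

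\paragraph{Step 4: A solution yields an implementation.}
Let $v$ and $v'$ be the vectors that Step 1 associates with a solution and its complement, with both $b$-coordinates zero. Their parameters are $r$ and $-r$, and their entries lie in $[0,1]$. Define $R_{\theta_1}$ by
\[
Y(\theta_1)=\eta\,\frac{1+\theta_1r}2\,v+\eta\,\frac{1-\theta_1r}2\,v'+R_{\theta_1}.
\]
Then $R_{\theta_1}\ge0$. It has $z_0=0$, $b_{\theta_1}=\frac12$ and $b_{-\theta_1}=0$, and its other coordinates sum to at most $\frac12$.

Permit four menus, each offering one lottery: the normalizations of $v$, $v'$, $R_{-1}$ and $R_1$. Type $\theta_1$ selects among them with probabilities equal to the masses of the three terms above. The posterior means are $r$, $-r$, $-1$ and $1$, respectively. All forms (A)--(C) are nonnegative at the first two menus by Step 1. They are nonnegative at the last two by the properties of $R_{\theta_1}$ and the choice of $K$. So it is optimal for every agent type to accept, and $Y$ is implemented.

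\subsubsection*{Part (b)}
Given a graph $(V,E)$, form a new graph on $V\times\{1,2,3\}$. Join $(v,k)$ to $(v,l)$ for $k\ne l$, and join $(v,k)$ to $(w,k)$ for $vw\in E$. An independent set of size $|V|$ in the new graph is a proper 3-coloring of the original one. The three cyclic shifts of such a coloring partition the new graph into independent sets $I_1,I_2,I_3$.

The delegate's types are the vertices $p$ of the new graph and one more type $*$. The agent's types are its vertices and edges. The prior is uniform on the pairs $(p,p)$, $(*,p)$, and $(p,e)$ with $p\in e$. Let $X=\{x,o\}$. Edge types are indifferent. A vertex type gets $3$ from $x$ if the delegate is $*$, and $-1$ otherwise. Set $Y(p,p)=Y(*,p)=x$. For each edge $e=\{p,p'\}$, let one of $Y(p,e),Y(p',e)$ be $x$ and the other $o$.

Suppose $Y$ is implemented, and let $\sigma_p$ and $\sigma_*$ be the delegate's mixtures. If $p$ and $p'$ are adjacent, then $\sigma_p$ and $\sigma_{p'}$ are mutually singular, since their common edge type must respond differently. The vertex type $p$ accepts $x$ after $(\sigma_p+\sigma_*)$-almost every menu, so his participation requires $\sigma_p\le3\sigma_*$. The densities $f_p=d\sigma_p/d\sigma_*$ are thus at most $3$, and $\{p:f_p(c)>0\}$ is almost surely independent. Since $\int\sum_pf_p\,d\sigma_*=3|V|$, this set has at least $|V|$ elements with positive probability. The original graph is therefore 3-colorable.

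Conversely, given $I_1,I_2,I_3$, permit three named menus that each offer $x$. Types in $I_k$ select menu $k$, and type $*$ mixes uniformly. Every vertex type then assigns probability at least $\frac14$ to $*$ after every menu, and accepts. An edge type has at most one endpoint in $I_k$. After menu $k$ he chooses the outcome prescribed for that endpoint, if there is one, and acts arbitrarily otherwise. This equilibrium implements $Y$. \done

\subsection*{Proof of Proposition~\ref{prop}}

We have $D'(z)=F(z)-r_1$. So $D$ is strictly convex and is minimized at $F^{-1}(r_1)$. Its maximum is the larger of $D(0)=r_1\bar\theta$ and $D(1)=r_2(1-\bar\theta)$.

Under an efficient rule, the delegate's expected change in share after reporting $z$ is $F(z)-r_1$. Hence $W(Y_z,\theta_1)=U(z)+(\theta_1-z)D'(z)$. It follows that BIC holds if and only if $U=D-k$ for a constant $k$. IIR then holds if and only if $k\le\min D$.

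Suppose an efficient rule is implementable. Its schedules are distinct, so Corollary~\ref{cor}(b) applies. For almost every $\theta_1$, the constraints \eqref{eq:EP} hold for almost every $\theta_2$. Fix such a $\theta_1\in(0,1)$. Almost all agent types below $\theta_1$ make the same payment, and so do almost all types above. Letting $\theta_2$ approach $\theta_1$ from each side shows that the two payments differ by $(1+\gamma)\theta_1$. Thus, for some fee $e(\theta_1)$ and almost every $\theta_2$,
\begin{equation}\label{eq:fee}
t=(q-r_2)(1+\gamma)\theta_1-e(\theta_1).
\end{equation}
Substituting gives
\[
u_2=(q-r_2)(\theta_2-\theta_1)+e(\theta_1),\qquad U(\theta_1)=-\gamma D(\theta_1)-e(\theta_1).
\]
Participation by agent types near $\theta_1$ requires $e(\theta_1)\ge0$. Since $U=D-k$, we have $e=k-(1+\gamma)D$ almost everywhere. By continuity of $D$, we conclude that $(1+\gamma)\max D\le k\le\min D$.

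Conversely, suppose $(1+\gamma)\max D\le\min D$. Set $k=\min D$ and $e=k-(1+\gamma)D\ge0$, and use the payments \eqref{eq:fee}, which satisfy $|t|\le3$. Then $U=D-k$, so BIC and IIR hold. The formula for $u_2$ shows that \eqref{eq:EP} holds everywhere. By Corollary~\ref{cor}(b) and Theorem~\ref{th:main}, the rule is implementable. \done

\section{Supplemental Appendix: A Continuum of Types}\label{sec:ext}

Let the type spaces and $X$ be compact metric spaces, and let payoffs be continuous. Suppose $\mu$ has a continuous density $f$ with respect to the product of its marginals $\mu_i$. Write $\mu_A$ for the product of the agents' marginals and $\mu_{-i}$ for the product over agents other than $i$. We now ignore null sets, so the relevant notion is $0$-implementability: the outcome is $Y$ almost surely, the delegate cannot gain by deviating, and after almost every menu no agent can gain.

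Identify random schedules with probability measures on $\Theta_A\times X$ whose first marginal is $\mu_A$. These form a compact, convex, metrizable set $\Gamma$ under weak convergence. Fix a disintegration $g(\theta_A)$ that is jointly Borel in $(g,\theta_A)$. Let $\lambda_i=\frac12\mu_i+\frac12\delta_o$ on $\Theta_i\cup\{o\}$, where $o$ is an isolated point. For continuous $\kappa:\Theta_i\times(\Theta_i\cup\{o\})\to[0,1]$, define
\[
L_{i,\kappa}(g,\theta_1)=\iint\kappa(\theta_i,\hat\theta_i)f(\theta)\big[u_i(g(\theta_i,\theta_{-i}),\theta)-u_i(g(\hat\theta_i,\theta_{-i}),\theta)\big]\lambda_i(d\hat\theta_i)\,\mu_A(d\theta_A).
\]
Both $L_{i,\kappa}$ and $W(g,\theta_1)=\int f(\theta)u_1(x,\theta)\,g(d\theta_A,dx)$ are integrals of continuous functions against $g$. They are therefore continuous on $\Gamma\times\Theta_1$ and affine in $g$.

A rule passes test $n$ if some $n$-sample mechanism induces it almost surely, satisfies (T1) almost surely for almost every $\theta_1$, and satisfies the integrated form of (T2):
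\[
\E[L_{i,\kappa}(\phi_0,\theta_1)\mid h]\ge0\quad\text{almost surely, for all }i,\kappa.
\]

\begin{theorem}\label{th:cont}
In this environment, a rule $Y:\Theta\to\Delta X$ is $0$-implementable if and only if it passes test $n$ for every $n$.
\end{theorem}

\subsubsection*{Only if $\Rightarrow$}
Take a Borel map $\Psi:\Delta X\times[0,1]\to X$ such that $\Psi(p,\zeta)\sim p$ for uniform $\zeta$. After report $\theta_1$, draw $c\sim\sigma(\cdot|\theta_1)$ and set $\phi_k(\theta_A)=\Psi(g_c(\theta_A),\zeta_k)$ with independent uniform $\zeta_k$.

For almost every $\theta_1$, we have $U(\theta_1)\ge0$, and the set $\{c:W(g_c,\theta_1)>U(\theta_1)\}$ has ex-ante probability zero. Otherwise a positive mass of types would gain, either by opting out or by drawing a menu from the ex-ante distribution conditioned on that set.

An agent can draw $\hat\theta_i\sim\lambda_i$ and deviate to it with probability $\kappa(\theta_i,\hat\theta_i)$. His gain after $c$ is $-\E[L_{i,\kappa}(g_c,\theta_1)\mid c]$, which must be nonpositive almost surely. Since $\theta_1$, $\phi_0$ and $h$ are independent given $c$, averaging over $c$ gives the test.

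\subsubsection*{If $\Leftarrow$}
Metrize $\Gamma$ by $\sum_{l\ge1}2^{-l}|\int\chi_l\,d(g-g')|$, where $(\chi_l)$ is dense in the unit ball of $C(\Theta_A\times X)$. The averages $g$ of the list and $\bar h$ of the display are within $2/(n+1)$ of each other. Let $\nu$ be a weak limit point of the laws of $(\theta_1,g)$. The argument for \eqref{eq:limit} applies to every continuous $L$ that is affine in $g$.

Let $\C$ be the support of the law of $g$ under $\nu$, and let the delegate use $\nu(\cdot|\theta_1)$. Under truthful reporting, the expectation of a continuous function of $(\theta,x)$ is the expectation of a continuous function of $(\theta_1,g)$ that is affine in $g$. The limit therefore induces $Y$ almost surely. For almost every $\theta_1$, \eqref{eq:limit} gives $W(g,\theta_1)\le U(\theta_1)$ for almost every $g$, and hence for all $g\in\C$ by continuity. So the delegate optimizes.

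For an agent $i$, define
\[
a_g(\theta_i,\hat\theta_i)=\iint f(\theta)\,u_i(g(\hat\theta_i,\theta_{-i}),\theta)\,\mu_{-i}(d\theta_{-i})\,\nu(d\theta_1|g).
\]
This is his payoff from $\hat\theta_i$ after menu $g$, multiplied by the conditional density of $\theta_i$. Let $M_g(\theta_i)$ be the $\lambda_i$-essential supremum of $a_g(\theta_i,\cdot)$. It is nonnegative because $\lambda_i$ has an atom at $o$. Applying \eqref{eq:limit} to a countable dense set of functions $\kappa$ shows that, for almost every $g$, we have $a_g(\theta_i,\theta_i)\ge M_g(\theta_i)$ for almost every $\theta_i$.

It remains to remove the null set of profitable reports. The functions $a_g(\cdot,\hat\theta_i)$ are equicontinuous, so $M_g$ is continuous. Call $\hat\theta_i$ \emph{admissible} at $g$ if $a_g(\cdot,\hat\theta_i)\le M_g$ on a fixed countable dense subset of $\Theta_i$, and hence everywhere. Admissibility is a Borel condition on $(g,\hat\theta_i)$, and almost every report is admissible.

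Let menu $g$ execute $g$ when all reports are admissible, and $o$ otherwise. This changes neither the law of the truthful outcome nor the payoff from any admissible report, while an inadmissible report earns zero. Truth-telling is therefore optimal for almost every type after almost every menu. \done

\end{document}
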